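\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\inte}{\operatorname{int}}
\newenvironment{pf}{\par\medskip\noindent\textbf{Proof:}}{\hfill$\square$\par\medskip}

\begin{document}

\title[Regularity and Stability for the LSF via the Genus]{Regularity and Stability Results for the Level Set Flow via the Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for surfaces in $\R^3$ a genus bound can replace the density assumption in Brakke's regularity theorem. Every perturbation of size $\eps$ and genus less than $3g$ of a surface of genus $g\ge2$ flows to a smooth graph by time $C\eps\log(2+\mathrm{area})$, and the bound $3g$ is sharp. A similar statement holds for tori, but none holds for spheres. We also show that having only spherical and neck singularities, which gives a flow with surgery, is stable under all $C^0$-small perturbations that preserve the genus.
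\end{abstract}

\maketitle

\section{Introduction.}

Under the heat equation a small perturbation is smoothed out quickly, however much it oscillates. The corresponding statement for mean curvature flow is Brakke's regularity theorem \cite{B,W2,KT}, which requires the area ratios of the perturbed surface to be close to one. Some such hypothesis is needed, because three nearby parallel sheets remain three sheets.

Mramor \cite{Mra} used a localized flow with surgery to show that the level set flow \cite{ES,CGG} smooths certain perturbations of a plane with large area ratios. His perturbations are one-sided, 2-convex, noncollapsed and graphical on a collar. Lahiri \cite{Lah} treats hypersurfaces that are graphical outside a small set. For curves much more is known, by the work of Lauer \cite{Lau} and of Sobnack and Topping \cite{ST}.

In this article we consider perturbations of closed surfaces in $\R^3$ that satisfy no convexity or density assumption and need not be graphical anywhere. Throughout, $M=\partial K$ is a smooth closed connected surface of genus $g$, and $M_t=\partial K_t$, $t\in[0,T]$, is its smooth mean curvature flow. We write $d$ for the signed distance to $M$, negative in $K$.

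\begin{defn}
A compact smooth domain $\Omega$, and its boundary $\Sigma$, are $\eps$-close to $M$ if
\[
\{d<-\eps\}\subset\Omega\subset\{d\le\eps\}.
\]
The surface $\Sigma$ may be disconnected. Its genus is the sum of the genera of its components, and $|\Sigma|$ is its area.
\end{defn}

Let $L_t$ be the level set flow of $\Sigma$, and let $\Sigma_t^-$ and $\Sigma_t^+$ be its inner and outer flows (see section 2). Our main result is the following.

\begin{thm}\label{smooth} \textbf{(Rapid smoothing)}
Suppose $g\ge1$. There are constants $\eps_0,C,C_k>0$, depending only on $(M_t)_{t\in[0,T]}$, with the following property. Let $\Sigma$ be $\eps$-close to $M$ with $\eps\le\eps_0$, suppose that $\Sigma$ has genus less than $3g$, and put
\begin{equation}\label{tau}
\tau=\begin{cases}C\eps\log(2+|\Sigma|)&\text{if }g\ge2,\\ C\eps\,(1+|\Sigma|)&\text{if }g=1.\end{cases}
\end{equation}
Then for $t\in[\tau,T]$ the surfaces $\Sigma_t^\pm$ are smooth normal graphs of functions $w^\pm$ over $M_t$, and
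\[
|\nabla^kw^\pm|\le C_k\,\eps\,t^{-k/2}\qquad(k\ge0).
\]
If $\Sigma$ has genus $g$, then $L_t$ does not fatten on $[0,T]$, and $L_t=\Sigma^+_t=\Sigma_t^-$.
\end{thm}

For $g\ge2$ the area may therefore be as large as $e^{c/\eps}$. The theorem fails for genus $3g$, and it fails for embedded spheres close to a sphere. For bounded area, the waiting time $C\eps$ has the optimal order. These examples are in section 8.

For larger genus, the genus still limits the number of sheets that can survive.

\begin{thm}\label{sheets} \textbf{(Genus bounds the area)}
Suppose $\gamma\ge g\ge1$, and let $N$ be the largest odd integer with $Ng\le\gamma$. There are $\eps_0,C>0$, depending only on $(M_t)$ and $\gamma$, such that the following holds. If $\Sigma$ is $\eps$-close to $M$ with $\eps\le\eps_0$ and has genus at most $\gamma$, then with $\tau$ as in \eqref{tau},
\[
|\Sigma^\pm_t|\le N|M_t|+C\eps\qquad\text{for }t\in[\tau,T].
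\]
At singular times the left side means the mass of the associated Brakke flow.
\end{thm}

The next result concerns all times, and involves no area at all. We call a singularity \emph{round} if its tangent flows are shrinking spheres or cylinders of multiplicity one. The surfaces whose flows have only round singularities form an open dense set in the smooth topology \cite{CCMS,CCS,BK}. We show that, for fixed genus, this set is open in a far weaker sense.

\begin{thm}\label{stable} \textbf{(Stability through singularities)}
Suppose the outer flow of $M$ has only round singularities for all time. Then there is $\eps>0$ such that every surface of genus $g$ that is $\eps$-close to $M$ has a level set flow that never fattens and has only round singularities.
\end{thm}

We record two consequences. The first says that $C^0$ convergence improves to smooth convergence.

\begin{cor}\label{conv} \textbf{(Smooth convergence)}
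Suppose $g\ge1$. Let $\Sigma_j$ have genus less than $3g$ and be $\eps_j$-close to $M$, where $\eps_j\to0$. Assume $\eps_j\log|\Sigma_j|\to0$ if $g\ge2$, and $\eps_j|\Sigma_j|\to0$ if $g=1$. Then the inner and outer flows of $\Sigma_j$ converge smoothly to $M_t$ for $t\in(0,T]$. If the flow of $M$ has only round singularities, they converge smoothly to it at every positive time at which it is smooth.
\end{cor}

\begin{cor}\label{surgery} \textbf{(Existence of flow with surgery)}
Each perturbation $\Sigma$ in theorem \ref{stable} is the initial condition of smooth mean curvature flows with surgery that converge to its level set flow.
\end{cor}

The mechanism behind theorems \ref{smooth} and \ref{sheets} is an inequality for a single surface. An extra sheet either closes up, which costs genus $g$, or ends along folds. In a shell of width $\eps$ a fold costs total curvature of order $1/\eps$ per unit length. When $g\ge2$, hyperbolic geometry forces the length of the folds to grow linearly with the area, so the area decays exponentially.

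Using Gauss--Bonnet to control $\int|A|^2$ along the flow is due to Ilmanen \cite{I}. For surfaces of bounded area, his arguments and Simon's graphical decomposition \cite{S} would give a qualitative form of theorem \ref{smooth}. The point here is to obtain estimates without an area bound. We also use the straightening of simplices \cite{G}. The proof of theorem \ref{stable} follows homology classes through spacetime, as White \cite{W1} and Chu and Sun \cite{CS} do. All the results rest on the theory of Bamler and Kleiner \cite{BK}.

We have not been able to remove the area from \eqref{tau}, and we do not know whether it is needed there. Our methods are limited to surfaces in $\R^3$.

\section{Background on the Level Set Flow of Surfaces.}

\subsection{Inner and outer flows}
Let $\Omega$ be a compact smooth domain with boundary $\Sigma$. Its \emph{level set function} is the viscosity solution $u$ on $\R^3\times[0,\infty)$ of
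\[
u_t=|Du|\operatorname{div}\frac{Du}{|Du|}
\]
whose initial value is the minimum of $1$ and the signed distance to $\Sigma$. Then $L_t=\{u(\cdot,t)=0\}$, and $\{u\le c\}$ is compact in spacetime for each $c<1$. The outer flow $\Sigma_t^+$ and the inner flow $\Sigma_t^-$ are the time slices of the spacetime boundaries of $\{u\le0\}$ and $\{u\ge0\}$, see \cite{HW}.

\begin{thm}[Bamler--Kleiner \cite{BK}]\label{bk}
The outer flow has the following properties.
\begin{enumerate}
\item It is the support of a unit-regular integral Brakke flow $\mu_t$ starting from the area measure of $\Sigma$.
\item For almost every $t$, the set $\{u(\cdot,t)\le0\}$ is a compact smooth domain with boundary $\Sigma_t^+$, the measure $\mu_t$ is the area measure of $\Sigma^+_t$, and the genus of $\Sigma_t^+$ is at most that of $\Sigma$. We call these times regular.
\item Every tangent flow is a smooth properly embedded self-shrinker of multiplicity one. The rescaled flows converge to it locally smoothly at negative times.
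\end{enumerate}
The same holds for the inner flow, with the closure of $\{u(\cdot,t)<0\}$ as the domain.
\end{thm}

Items (1) and (3) come from theorems 1.1 and 1.2 of \cite{BK}. For (2), use corollary 1.4 there to choose domains decreasing to $\Omega$, with smoothly converging boundaries, whose flows have only round singularities. The genus does not increase along these flows \cite{W1}. They converge to the outer flow, and by theorem 1.7 of \cite{BK} the convergence is smooth at almost every time.

We use Brakke's theorem in the following form, which follows from \cite{W2} (see also \cite{SW}) and Huisken's monotonicity formula. Write $\rho_{x,s}(y)=(4\pi s)^{-1}e^{-|x-y|^2/4s}$.

\begin{thm}[Brakke, White]\label{white}
There are $\eta_0,C>0$ with the following property. Let $\mu_t$ be a unit-regular integral Brakke flow of compact surfaces in $\R^3$. Suppose $\int\rho_{x,s}\,d\mu_{t_0}\le1+\eta_0$ for all $x\in\R^3$ and $s\in[r^2,4r^2]$. Then the flow is smooth, with $|A|\le C/r$, for $t\in[t_0+2r^2,t_0+3r^2]$.
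\end{thm}

Finally, let $d_t$ be the signed distance to $M_t$. For small $\eps$, the smooth flows starting from $\{d=\pm2\eps\}$ exist on $[0,T]$ and stay within $C_0\eps$ of $M_t$, where $C_0$ depends only on $(M_t)$. So if $\Omega$ is $\eps$-close to $M$, the avoidance principle gives
\begin{equation}\label{trap}
\{d_t<-C_0\eps\}\subset\{u(\cdot,t)<0\}\subset\{u(\cdot,t)\le0\}\subset\{d_t\le C_0\eps\},\qquad t\in[0,T].
\end{equation}

\subsection{Singularities and topology}
The next three results are needed only in section 5.

\begin{thm}[Brendle \cite{Br}]\label{brendle}
A properly embedded self-shrinker in $\R^3$ on which any two loops have even intersection number is a plane, a round sphere or a round cylinder.
\end{thm}

\begin{thm}[Choi--Haslhofer--Hershkovits \cite{CHH}, theorems 1.7 and 1.9]\label{chh}
If the outer flow has only round singularities in $[0,T']$, then $L_t=\Sigma_t^+=\Sigma_t^-$ on $[0,T']$. If this holds for all $T'$, then each singular point has a neighborhood $B\times(t',t'')$ on which one of the following two implications holds for all $x\in B$ and $t'<t_1<t_2<t''$:
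\[
u(x,t_2)\le0\ \Rightarrow\ u(x,t_1)<0,\qquad\qquad u(x,t_1)\le0\ \Rightarrow\ u(x,t_2)<0.
\]
\end{thm}

\begin{thm}[White \cite{W1}]\label{loops}
Let $W$ be the complement in $\R^3\times[0,t]$ of the level set flow of a smooth closed surface. Every loop in $W$ is homotopic in $W$ to a loop at time $0$.
\end{thm}

\section{Area and Total Curvature in a Thin Shell.}

In this section $M$ denotes any one of the surfaces $M_t$, and $\gamma\ge g\ge1$ and $N$ are as in theorem \ref{sheets}. All constants depend only on the compact family $(M_t)$ and on $\gamma$.

\begin{prop}\label{static}
There are $\eps_0,c_0,C>0$ with the following property. Let $\Sigma$ be $\eps$-close to $M$ with $\eps\le\eps_0$, suppose it has genus at most $\gamma$, and put $E=\int_\Sigma|A|^2$.
\begin{enumerate}
\item If $\eps E\le c_0$, then $|\Sigma|\le N|M|+C\big(\eps^2E^2+\eps\sqrt E\big)$.
\item If $g\ge2$, then $|\Sigma|\le C(1+\eps E)$.
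\end{enumerate}
\end{prop}

Let $\nu$ be the outward normal of $\Sigma$, and let $\pi:\Sigma\to M$ be the nearest point projection. Put $\theta=\langle\nu,Dd\rangle$. With $\nabla$ the gradient on $\Sigma$, we have $|\nabla d|^2=1-\theta^2$. If $\omega$ is the area form of $M$, then
\begin{equation}\label{jac}
\pi^*\omega=J\theta\,d\mathcal H^2,\qquad|J-1|\le C\eps.
\end{equation}
The map $\pi$ is onto and $2$-Lipschitz, so $|\Sigma|\ge|M|/4$. Since $\Sigma$ lies in a fixed ball, the identity $2|\Sigma|=\int H\langle x,\nu\rangle$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{crude}
C^{-1}\le|\Sigma|\le CE.
\end{equation}

We first bound the length of the folds.

\begin{lem}\label{folds}
We have $\int_\Sigma|\nabla d|^4\le C\eps^2E$. Moreover there is $s\in(\frac14,\frac12)$ such that $\pm s$ are regular values of $\theta$ and the curves $\Gamma=\{|\theta|=s\}$ have total length $\ell\le C\eps E$.
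\end{lem}

\begin{pf}
For a unit tangent vector $X$ we have $\nabla_X\theta=A(X,\nabla d)+D^2d(X,\nu)$. Since $D^2d(\cdot,Dd)=0$ and $|\nu-\theta Dd|=|\nabla d|$, it follows that
\[
|\nabla\theta|\le(|A|+C)|\nabla d|.
\]
Also $\Delta d=\operatorname{tr}_\Sigma D^2d-H\theta$, so $|\Delta d|\le C(|A|+1)$. We integrate by parts and use $|d|\le\eps$ and $\nabla|\nabla d|^2=-2\theta\nabla\theta$:
\[
\int|\nabla d|^4=-\int d\,\operatorname{div}\big(|\nabla d|^2\nabla d\big)\le C\eps\int|\nabla d|^2(|A|+1)\le C\eps\Big(\int|\nabla d|^4\Big)^{1/2}\sqrt E.
\]
The last step uses \eqref{crude}. This proves the first claim.

On $\{|\theta|\le\frac12\}$ we have $|\nabla d|^2\ge\frac34$. Hence, by the coarea formula,
\[
\int_{1/4}^{1/2}\mathcal H^1\{|\theta|=s\}\,ds\le\int_{\{|\theta|\le1/2\}}|\nabla\theta|\le C\int|\nabla d|^2(|A|+1)\le C\eps E.
\]
Sard's theorem now provides $s$.
\end{pf}

Fix this $s$, and divide $\Sigma$ into $S_\pm=\{\pm\theta\ge s\}$ and $S_0=\{|\theta|<s\}$. On the compact surfaces $S_\pm$ the map $\pi$ is a local diffeomorphism. By the lemma,
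\begin{equation}\label{steep}
|S_0|\le C\eps^2E.
\end{equation}

\begin{pf} (of proposition \ref{static}(1))
The set $\pi(\Gamma)$ consists of finitely many closed curves of total length at most $2\ell\le Cc_0$. Put each curve in an open geodesic ball whose radius is the length of the curve. Whenever the closures of two balls meet, replace them by one ball that contains both and whose radius is the sum of their radii. We end with balls $B_i$ that cover $\pi(\Gamma)$, have disjoint closures, and have radii satisfying $\sum r_i\le2\ell$. If $c_0$ is small they are embedded discs, and $M^\circ=M\setminus\bigcup B_i$ is a compact connected surface of genus $g$ and area at least $|M|/2$.

The boundary of $S_\pm$ does not project into $M^\circ$. So $\pi$ restricts to a finite covering $S_\pm\cap\pi^{-1}(M^\circ)\to M^\circ$. Since $\Sigma$ is embedded, the points of each fiber are strictly ordered by $d$. The covering is therefore trivial, and consists of $N_\pm$ disjoint graphs over $M^\circ$. Each graph has genus $g$, so
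\[
(N_++N_-)g\le\gamma.
\]
By \eqref{steep}, $|S_0|\le Cc_0\eps$, so some point of $M^\circ$ is not in $\pi(S_0)$. The normal segment through this point runs from inside $\Omega$ to outside, and crosses $\Sigma$ transversally exactly $N_++N_-$ times. Thus $N_++N_-$ is odd, and so it is at most $N$.

It remains to estimate the area over the balls. On $\overline B_i$ write $\omega=d\alpha_i$, where the one-form $\alpha_i$ satisfies $|\alpha_i|\le Cr_i$. The boundary of $S_\pm\cap\pi^{-1}(\overline B_i)$ consists of $N_\pm$ copies of $\partial B_i$ and some components of $\Gamma$. By Stokes' theorem,
\[
\pm\int_{S_\pm\cap\pi^{-1}(B_i)}\pi^*\omega\le N_\pm|B_i|+Cr_i\ell.
\]
We sum over $i$, add the graphs over $M^\circ$, and use \eqref{jac}. This gives
\[
\int_{S_+\cup S_-}|\theta|\le(1+C\eps)\big(N|M|+C\ell^2\big).
\]
Now $1-|\theta|\le|\nabla d|^2$ everywhere, and $1\le\frac43|\nabla d|^2$ on $S_0$. Also $\int|\nabla d|^2\le C\eps\sqrt{|\Sigma|E}$ by lemma \ref{folds}. Hence
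\[
|\Sigma|\le(1+C\eps)\big(N|M|+C\eps^2E^2\big)+C\eps\sqrt{|\Sigma|E}.
\]
Since $\eps E\le c_0$, this first shows that $|\Sigma|\le C$. Inserting this bound on the right, and using $E\ge C^{-1}$, proves the claim.
\end{pf}

For part (2) we need a linear isoperimetric inequality. Its important feature is that the number of boundary curves does not appear.

\begin{lem}\label{hyp}
Let $h$ be a hyperbolic metric on a closed oriented surface $M$, with area form $\omega_h$ and systole $\sigma$. Let $S$ be a compact oriented surface of genus at most $\gamma$, and let $f:S\to M$ be a smooth map such that $f|_{\partial S}$ has length $\ell$. Then
\[
\Big|\int_Sf^*\omega_h\Big|\le4\pi\gamma+\Big(3+\frac{3\pi}{\sigma}\Big)\ell.
\]
\end{lem}

\begin{pf}
In the upper half plane the area form has the primitive $dx/y$, which has norm one. So the signed area enclosed by a closed curve in $\mathbb H^2$ is at most the length of the curve.

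Cap off by a disc each boundary curve whose image is null-homotopic. This changes the integral by at most $\ell$ in total. The number $b$ of remaining boundary curves is at most $\ell/\sigma$. No component is now a disc, and spherical components contribute zero because $\pi_2(M)=0$. The other components have a $\Delta$-complex structure with at most $4\gamma+3b$ triangles in total, in which each boundary curve is a single edge.

For an oriented edge $e$, lift $f|_e$ to $\mathbb H^2$. Let $a(e)$ be the signed area between the lift and the geodesic segment with the same endpoints. It does not depend on the lift, and $|a(e)|$ is at most twice the length of $f|_e$. By Stokes' theorem, the integral over a triangle is the sum of $a(e)$ over its three sides, plus the signed area of a geodesic triangle. The latter is at most $\pi$ in absolute value. When we sum over the triangles, the interior edges cancel and the boundary edges contribute at most $2\ell$.
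\end{pf}

\begin{pf} (of proposition \ref{static}(2))
Fix a hyperbolic metric on $M_0$ and carry it to each $M_t$ along the flow. It is uniformly equivalent to the induced metrics. On $S_\pm$ we have $\pm\theta\ge\frac14$, so \eqref{jac} and lemma \ref{hyp} give
\[
|S_\pm|\le C\Big|\int_{S_\pm}\pi^*\omega_h\Big|\le C(\gamma+\ell)\le C(1+\eps E).
\]
Adding \eqref{steep} finishes the proof.
\end{pf}

\section{Clearing Out the Excess Area.}

We now turn proposition \ref{static} into a differential inequality.

\begin{pf} (of theorem \ref{sheets})
We treat the outer flow, the inner flow being identical. Put
\[
e(t)=\mu_t(\R^3)-N|M_t|.
\]
At a regular time, $\Sigma_t^+$ has genus at most $\gamma$, and by \eqref{trap} it is $C_0\eps$-close to $M_t$. Let $E(t)$ be the integral of $|A|^2$ over it. Since $|A|^2$ equals $H^2$ minus twice the Gauss curvature, the Gauss--Bonnet theorem gives $E(t)\le\int H^2\,d\mu_t+8\pi\gamma$. Brakke's inequality therefore yields
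\begin{equation}\label{brakke}
e(t_2)-e(t_1)\le\int_{t_1}^{t_2}\big(C_1-E(t)\big)\,dt\qquad(0\le t_1<t_2\le T).
\end{equation}

Define a nondecreasing, locally Lipschitz function $F$ by setting $F(y)=0$ for $y\le0$ and
\[
F(y)=\min\Big\{\frac{y^2}{\eps^2},\frac{\sqrt y}{\eps}\Big\}\quad(0\le y\le1),\qquad
F(y)=\begin{cases}y/\eps&\text{if }g\ge2\\ 1/\eps&\text{if }g=1\end{cases}\quad(y\ge1).
\]
We claim that there is $c_1>0$ such that, at regular times,
\begin{equation}\label{diss}
E(t)\ge c_1F(e(t)).
\end{equation}
Suppose $e=e(t)>0$. By proposition \ref{static}(1), either $E\ge c/\eps$ or $E\ge c\min\{e^2/\eps^2,\sqrt e/\eps\}$. This proves \eqref{diss} when $e\le1$, and it shows that $\eps E\ge c$ when $e\ge1$. That settles the case $g=1$. If $g\ge2$ and $e\ge1$, proposition \ref{static}(2) gives $e\le C(1+\eps E)\le C\eps E$, as required.

Let $y(t)$ solve $y'=C_1-c_1F(y)$ with $y(0)=1+|\Sigma|$. Then $e\le y$ on $[0,T]$. To see this, suppose $e(t_2)>y(t_2)$, and let $t_1$ be the supremum of the times $t\le t_2$ with $e(t)\le y(t)$. By \eqref{brakke} the function $e(t)-C_1t$ is nonincreasing, so $e(t_1)\le y(t_1)$. On $(t_1,t_2]$ we have $F(e)\ge F(y)$. So \eqref{brakke} and \eqref{diss} give $e(t_2)-e(t_1)\le y(t_2)-y(t_1)$, a contradiction.

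Choose $\Lambda\ge1$ with $c_1\Lambda^2\ge2C_1$. Then take $\eps_0$ so small that $\Lambda\eps\le1$ and $F(\Lambda\eps)=\Lambda^2$ for all $\eps\le\eps_0$. Whenever $y\ge\Lambda\eps$ we have $y'\le-\frac12c_1F(y)$. Hence $y$ falls to $\Lambda\eps$, and stays below it afterwards, by the time
\[
\frac2{c_1}\int_{\Lambda\eps}^{1+|\Sigma|}\frac{dy}{F(y)}\le\frac2{c_1}\left(\int_{\Lambda\eps}^1\Big(\frac{\eps^2}{y^2}+\frac{\eps}{\sqrt y}\Big)dy+\int_1^{1+|\Sigma|}\frac{dy}{F(y)}\right).
\]
The first integral on the right is at most $3\eps$. The second is $\eps\log(1+|\Sigma|)$ if $g\ge2$, and $\eps|\Sigma|$ if $g=1$.
\end{pf}

\section{Linked Cycles and Stability Through Singularities.}

In this section we prove theorem \ref{stable}, along with the nonfattening statement of theorem \ref{smooth}. Homology has rational coefficients, and we identify $\R^3$ with $\R^3\times\{0\}$.

Let $\Sigma=\partial\Omega$ have genus $\gamma$. Then $H_1(\inte\Omega)$ and $H_1(\R^3\setminus\Omega)$ both have dimension $\gamma$, and by Alexander duality the linking number $\lk$ is a perfect pairing between them. The linking number of two cycles equals the intersection number of any two chains that they bound in $\R^3\times[0,\infty)$. We use two consequences of this:
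\begin{itemize}
\item cycles that bound disjoint chains have linking number zero;
\item the linking number is unchanged when two cycles are moved from time $t$ to time $0$ along disjoint chains in $\R^3\times[0,t]$.
\end{itemize}

A singularity that is not round leaves a trace in the homology of the initial surface.

\begin{lem}\label{linked}
Let $X=(x_0,t_0)$ be a singularity of the outer flow of $\Sigma$ that is not round, and let $P$ be a neighborhood of $X$. For all sufficiently small $c>0$ there are cycles $a$ in $\inte\Omega$ and $b$ in $\R^3\setminus\Omega$ such that $\lk(a,b)\ne0$, $a$ bounds in $\{u<c\}\cup P$, and $b$ bounds in $\{u>c\}\cup P$. The bounding chains lie in $\{t\le t_0\}$.
\end{lem}

\begin{pf}
By unit regularity, no tangent flow at $X$ is a plane. By theorems \ref{bk}(3) and \ref{brendle}, there are a regular time $t<t_0$ and a ball $B$ with $B\times\{t\}\subset P$ such that $\Sigma_t^+\cap B$ contains two loops $\alpha,\beta$ with odd intersection number. Let $\alpha^\pm,\beta^\pm$ be their small displacements along $\pm\nu$. Then
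\[
\lk(\alpha^-,\beta^+)-\lk(\beta^-,\alpha^+)=\pm\,\alpha\cdot\beta\ne0.
\]
So $B\times\{t\}$ contains loops $a'\subset\{u\le0\}$ and $b'\subset\{u>0\}$ with nonzero linking number. Both of them bound in $P$.

Let $c$ be so small that $u>c$ on $b'$ and that $\{u(\cdot,0)=c\}$ is a smooth parallel surface of $\Sigma$. The level set flow of this surface is $\{u=c\}$. By theorem \ref{loops}, we can move $a'$ to a loop $a$ at time $0$ within $\{u<c\}$, and $b'$ to a loop $b$ at time $0$ within $\{u>c\}$. These homotopies are disjoint, so $\lk(a,b)\ne0$. Finally, retract $a$ into $\inte\Omega$ within $\{u(\cdot,0)<c\}$.
\end{pf}

\begin{prop}\label{short}
For $\eps_0$ small, depending only on $(M_t)$, the following holds. If $\Sigma$ has genus $g$ and is $\eps$-close to $M$ with $\eps\le\eps_0$, then its outer flow has only round singularities in $[0,T]$.
\end{prop}

\begin{pf}
We may assume $C_0\ge1$. The set $O=\{(x,t):d_t(x)<2C_0\eps,\ 0\le t\le T\}$ deformation retracts to its initial slice. The composition
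\[
H_1(\{d<-\eps\})\to H_1(\inte\Omega)\to H_1(O)
\]
is an isomorphism, and all three spaces have dimension $g$. So the second map is injective.

Suppose there is a singularity that is not round. By \eqref{trap} and compactness, the part of $\{u<c\}\cup P$ in $\{t\le T\}$ lies in $O$ when $P$ and $c$ are small. The cycle $a$ of lemma \ref{linked} then bounds in $O$. So it is zero in $H_1(\inte\Omega)$, which contradicts $\lk(a,b)\ne0$.
\end{pf}

To go past the singularities of $M$, we keep track of the classes that are filled in by the flow:
\[
\mathcal I(\Omega)=\ker\big(H_1(\inte\Omega)\to H_1(\{u<0\})\big),\qquad
\mathcal J(\Omega)=\ker\big(H_1(\R^3\setminus\Omega)\to H_1(\{u>0\})\big).
\]
The sets $\{u<0\}$ and $\{u>0\}$ are disjoint, so $\mathcal I\subset\mathcal J^\perp$, where $\perp$ refers to the linking pairing. In particular $\dim\mathcal I+\dim\mathcal J\le\gamma$. The next proposition identifies the case of equality.

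\begin{prop}\label{char}
The outer flow of $\Sigma$ has only round singularities if and only if $\dim\mathcal I(\Omega)+\dim\mathcal J(\Omega)=\gamma$.
\end{prop}

\begin{pf}
Suppose first that $X$ is a singularity that is not round. Choose cycles representing bases of $\mathcal I$ and $\mathcal J$, and chains that they bound. The chains lie in compact sets $Z_-\subset\{u<0\}$ and $Z_+\subset\{u>0\}$. Since $u(X)=0$, we may apply lemma \ref{linked} with $P$ disjoint from $Z_\pm$ and with $c$ so small that $u>c$ on $Z_+$. Then $a$ bounds a chain that misses $Z_+$, and $b$ bounds a chain that misses $Z_-$. So $a\in\mathcal J^\perp$ and $b\in\mathcal I^\perp$. Since $\lk(a,b)\ne0$, we have $a\notin\mathcal I$. Hence $\dim\mathcal I<\dim\mathcal J^\perp=\gamma-\dim\mathcal J$.

Conversely, suppose that all singularities are round. We show in two steps that $\mathcal J^\perp\subset\mathcal I$.

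\medskip\noindent\textbf{Step 1.} \emph{There is $\eta\in(0,1)$ such that every class in $H_1(\inte\Omega)$ that vanishes in $H_1(\{u<\eta\})$ belongs to $\mathcal I$.}

Let $Y$ be a point with $u(Y)=0$. There is a vector $v\in\R^4$ such that, near $Y$, every small positive translation along $v$ carries $\{u\le0\}$ into $\{u<0\}$. If $Y$ is singular, theorem \ref{chh} shows that one of $v=\pm\partial_t$ works. If $Y$ is regular, then $\{u=0\}$ is a smooth hypersurface near $Y$. It is the boundary of both $\{u\le0\}$ and $\{u\ge0\}$, so $u$ has opposite signs on its two sides. We can then take $v=(-\nu,0)$.

Let $\chi\ge0$ be a small continuous function, supported near $Y$ and positive at $Y$. The map $Q\mapsto Q+\chi(Q)v$ is homotopic to the identity through maps that preserve $\{u<0\}$. It fixes the points where $\chi=0$, and sends the other points of $\{u\le0\}$ into $\{u<0\}$. Finitely many of the sets $\{\chi>0\}$ cover the compact set $\{u=0\}$. The composition $\Psi$ of the corresponding maps sends all of $\{u\le0\}$ into $\{u<0\}$. By compactness, $\Psi(\{u\le\eta\})\subset\{u<0\}$ for some $\eta\in(0,1)$.

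Now suppose that a cycle $a$ in $\inte\Omega$ bounds a chain $Z$ in $\{u<\eta\}$. Then $\Psi(a)$ bounds $\Psi(Z)$ in $\{u<0\}$, and $a$ is homologous to $\Psi(a)$ there. So $a\in\mathcal I$.

\medskip\noindent\textbf{Step 2.} \emph{If $a\notin\mathcal I$, then $a\notin\mathcal J^\perp$.}

After multiplying by an integer, we may represent $a$ by smooth closed curves. By step 1 it is nonzero in $H_1(\{u<\eta\})$. So there is a smooth map $f:\{u<\eta\}\to S^1$ with nonzero degree on $a$.

Choose a smooth function $\tilde u$ with $|\tilde u-u|<\eta/3$, and a common regular value $c\in(\eta/3,2\eta/3)$ of $\tilde u$ and $\tilde u(\cdot,0)$. The compact set $\{\tilde u\le c\}$ contains $\{u\le0\}$ and is contained in $\{u<\eta\}$. For generic $z\in S^1$ put
\[
b=f^{-1}(z)\cap\{\tilde u=c\}\cap\{t=0\}.
\]
This cycle bounds the compact oriented surface $f^{-1}(z)\cap\{\tilde u=c\}$, which lies in $\{u>0\}$. So $b\in\mathcal J$. It also bounds the surface $f^{-1}(z)\cap\{\tilde u\le c\}\cap\{t=0\}$ in $\R^3$. Up to sign, the intersection number of this surface with $a$ is the degree of $f$ on $a$. Thus $\lk(a,b)\ne0$.
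\end{pf}

\begin{pf} (of theorem \ref{stable})
Let $u_K$ be the level set function of $K$. By proposition \ref{char}, $\dim\mathcal I(K)+\dim\mathcal J(K)=g$. Choose cycles representing bases of these two spaces, and chains that they bound. By compactness, for small $\eps$ the chains lie in $\{u_K<-\eps\}$ and $\{u_K>\eps\}$ respectively.

Let $\Omega$ be $\eps$-close to $M$, with level set function $u$. The comparison principle gives
\[
\{u_K<-\eps\}\subset\{u<0\},\qquad\{u_K>\eps\}\subset\{u>0\}.
\]
So the chosen cycles define elements of $\mathcal I(\Omega)$ and $\mathcal J(\Omega)$. They remain independent, because the composition
\[
H_1(\{d<-\eps\})\to H_1(\inte\Omega)\to H_1(\{d<2\eps\})
\]
is an isomorphism, and likewise on the outside. Therefore $\dim\mathcal I(\Omega)+\dim\mathcal J(\Omega)\ge g$. If $\Sigma$ has genus $g$, equality must hold. Proposition \ref{char} shows that its singularities are round, and theorem \ref{chh} shows that it does not fatten.
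\end{pf}

\section{Brakke Regularity Without a Density Assumption.}

\begin{pf} (of theorem \ref{smooth})
We again treat the outer flow. The smooth flow $M_t$ extends slightly beyond $T$, so the final time needs no special care. Apply theorem \ref{sheets} with $\gamma=3g-1$, so that $N=1$. We obtain a time $\tau_1$ of the form \eqref{tau} such that
\begin{equation}\label{one}
\mu_t(\R^3)\le|M_t|+C\eps\qquad\text{for }t\in[\tau_1,T].
\end{equation}

We first convert this into a bound on Gaussian integrals. Let $t_0\in[\tau_1,T]$ be a regular time, and let $\pi$ be the nearest point projection to $M_{t_0}$. It maps $\Sigma_{t_0}^+$ onto $M_{t_0}$ with Jacobian at most $1+C\eps$. So the measure $\pi_\#\mu_{t_0}$ is at least $1-C\eps$ times the area measure of $M_{t_0}$. By \eqref{one}, the difference between these two measures has total mass at most $C\eps$.

For $y\in\Sigma_{t_0}^+$ we have $|y-\pi(y)|\le C_0\eps$. Hence, for every $\delta>0$,
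\[
|x-y|^2\ge\frac{|x-\pi(y)|^2}{1+\delta}-\frac{C_0^2\eps^2}{\delta}.
\]
It follows that
\[
\int\rho_{x,s}\,d\mu_{t_0}\le(1+\delta)\,e^{C_0^2\eps^2/4\delta s}\left(\int_{M_{t_0}}\rho_{x,(1+\delta)s}+\frac{C\eps}{s}\right).
\]
As $s\to0$, the supremum over $x$ of the integral over $M_{t_0}$ tends to $1$, uniformly in $t_0$. Choose $\delta$ small, then $\Lambda_1$ large, and then $\eps_0$ small. The right side is then at most $1+\eta_0$ for all $x$ and all $s\in[\Lambda_1\eps,4\Lambda_1\eps]$.

Regular times are dense, so theorem \ref{white} shows that $\Sigma^+_t$ is smooth, with $|A|\le C\eps^{-1/2}$, for all $t\in[\tau_2,T]$. Here $\tau_2=\tau_1+3\Lambda_1\eps$.

Along a unit speed geodesic of $\Sigma_t^+$, the function $d_t$ is bounded by $C_0\eps$ and its second derivative is bounded by $C\eps^{-1/2}$. Interpolation gives $|\nabla d_t|^2\le C\sqrt\eps$. So $\pi:\Sigma_t^+\to M_t$ is a covering map, and by \eqref{one} it has one sheet. Thus $\Sigma_t^+$ is the graph of a function $w^+$ with $|w^+|\le C_0\eps$ and $|\nabla w^+|\le C\eps^{1/4}$.

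The function $w^+$ solves the graphical mean curvature flow equation over $M_t$. On such functions this is a uniformly parabolic quasilinear equation, and $w=0$ is a solution of it. The standard interior estimates give
\[
|\nabla^kw^+|\le C_k\eps\,(t-\tau_2)^{-k/2}.
\]
Taking $\tau\ge2\tau_2$ gives the stated bounds. If $\Sigma$ has genus $g$, then proposition \ref{short} and theorem \ref{chh} give $L_t=\Sigma_t^+=\Sigma^-_t$ on $[0,T]$.
\end{pf}

\section{Smooth Convergence and Surgery Corollaries.}

\subsection{Corollary \ref{conv}: Smooth convergence}
The hypotheses imply that the waiting times $\tau_j$ tend to zero. The estimates of theorem \ref{smooth} then give smooth convergence on $[t_0,T]$ for every $t_0>0$.

From time $T$ onward we have flows of bounded genus whose initial surfaces converge smoothly to $M_T$. By theorem 1.7 of \cite{BK}, every subsequence has a further subsequence that converges to an almost regular flow, in the sense of \cite{BK}, starting from $M_T$. The convergence is smooth at every time at which the limit is smooth. If the flow of $M$ has only round singularities, it does not fatten. It is then the only almost regular flow starting from $M_T$ \cite{BK}, so it is the limit. \hfill$\square$

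\subsection{Corollary \ref{surgery}: Existence of flow with surgery}
Daniels-Holgate \cite{DH} proved that a weak flow from a smooth closed hypersurface with only spherical and neck-pinch singularities is a limit of smooth flows with surgery from the same hypersurface. By theorem \ref{stable} this applies to $\Sigma$. \hfill$\square$

\section{Explicit Examples.}

\subsection{Perturbations covered by the theorems}
Let $\phi$ be any diffeomorphism of $\R^3$ supported in $\{|d|<\eps\}$, with Lipschitz constant $\lambda\ge1$. Every iterate $\phi^k(M)$ has genus $g$ and is $\eps$-close to $M$, so theorem \ref{stable} applies to all of them with the same $\eps$. Their areas are at most $\lambda^{2k}|M|$. So for $g\ge2$ they flow to smooth graphs by time $C\eps(1+k\log\lambda)$, provided this is less than $T$.

One may also add any even number of concentric spheres inside $\{\eps/2<d<\eps\}$. The genus is unchanged, the area ratios can be made as large as we like, and the flow develops singularities before it becomes a graph.

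\subsection{Sharpness of the genus bounds}
Let
\[
\Omega=\{d\le-\eps/2\}\cup\{0\le d\le\eps/2\}.
\]
Its boundary has genus $3g$ and area about $3|M|$, and flows on $[0,T]$ as three disjoint smooth graphs.

For a connected example, join the two parts of $\Omega$ by a thin solid tube and drill a thin hole through the shell. The genus is still $3g$. As the radii of the tube and the hole tend to zero, the area measures converge to that of the three sheets. The outer flows converge to a unit-regular Brakke flow starting from the three sheets, which must be their smooth flow. By the local regularity theorem \cite{W2}, the convergence is smooth at positive times. So theorem \ref{smooth} fails for genus $3g$.

When $g=0$ the connected example is an embedded sphere, so no genus bound can help. Using $N$ sheets in place of three shows that the constant $N$ in theorem \ref{sheets} is optimal. In theorem \ref{stable} the genus cannot be raised even by one: add a small Angenent torus \cite{A} in $\{\eps/2<d<\eps\}$.

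\subsection{Sharpness of the waiting time}
Suppose $M$ contains a flat disc of radius $1$. Bourni, Langford and Tinaglia \cite{BLT} constructed a compact convex ancient flow in a slab of width $\pi$, whose radius at time $t$ is asymptotic to $|t|$ as $t\to-\infty$. Scale this flow by $\eps/10$, and place the time slice of radius $\frac12$ over the disc, between the heights $\eps/2$ and $\eps$.

Its union with $M$ has genus $g$ and bounded area, and is $\eps$-close to $M$. The added component survives for a time asymptotic to $\eps/20$. So the waiting time in theorem \ref{smooth} cannot be $o(\eps)$.

\end{document}
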